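\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qst}[thm]{Question}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\pcf}{\mathrm{pcf}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\restr}{\mathord{\restriction}}

\title{Domination and Exponentiation for Singular Product Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

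\begin{abstract}
The dominating number $\fd_\mu$ of a singular cardinal $\mu$ of uncountable cofinality can be smaller than $2^\mu$. Whether this can happen for countable cofinality has been open. We prove in $\ZFC$ that, for $\kappa$ regular and $\lambda\geq\kappa^{++}$, the cofinality of ${}^\lambda\kappa$ and $2^{<\kappa}$ determine $2^\lambda$ by means of covering numbers. In particular, if there is no inner model with a measurable cardinal, then ${}^\lambda\omega$ has cofinality $2^\lambda$ for every $\lambda\geq\aleph_2$, however large the continuum is, and so $\fd_\mu=2^\mu$ whenever $\cf(\mu)=\omega$. For such $\mu$ we also prove $\fd_\mu\geq\min\{2^\mu,\aleph_\mu\}$ with no additional hypothesis. We apply these results to the cofinality of higher meagre ideals.
\end{abstract}

\maketitle

\section{Introduction}

The dominating number $\fd$, the least size of a cofinal subset of the Baire space ${}^\omega\omega$, puts no bound on the continuum: it can be $\aleph_1$ while $2^{\aleph_0}$ is arbitrarily large. Cummings and Shelah \cite{CS95} showed that the dominating number of the higher Baire space ${}^\kappa\kappa$ is just as free for every regular $\kappa$.

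The situation is less well understood when the domain of the functions is larger than their range. Let $\fd^\lambda_\kappa$ be the cofinality of ${}^\lambda\kappa$ under pointwise domination. In 1984, Jech and Prikry \cite{JP84} proved that $\fd^{\omega_1}_\omega=2^{\aleph_1}$ under several assumptions on the continuum, such as $2^{\aleph_0}\leq\aleph_2$, and asked whether the equality can fail. Szyma\'nski \cite{Szy88} obtained $\fd^\lambda_\omega=2^\lambda$ for uncountable $\lambda<2^{\aleph_0}$ when the continuum is real-valued measurable. Hathaway \cite{Hat14} proved $\fd^\lambda_\kappa=2^\lambda$ when $\lambda^\kappa=\lambda$.

These cardinals cannot be avoided in the study of singular product spaces. If $\mu$ is singular of cofinality $\kappa$, then the dominating number $\fd_\mu$ of ${}^\mu\mu$ is $\fd^\mu_\kappa$. Shelah \cite{She19} proved that $\fd_\mu=2^\mu$ if $\nu^\kappa<\mu$ for all $\nu<\mu$. Hayashi \cite{Hay26} proved that $\fd_\mu<2^\mu$ is consistent for uncountable $\kappa$, and found obstacles to forcing this for $\kappa=\omega$. The countable case is recorded as open by Hayashi and van der Vlugt \cite[\S\,5]{HV26}. They also show, extending work of Brendle \cite{Bre22}, that cardinals of the form $\fd^\lambda_\kappa$ are lower bounds for the cofinalities of higher meagre ideals.

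Each of the lower bounds just mentioned assumes something about the continuum. In particular, none of them excludes a model of $\fd_{\aleph_\omega}=\aleph_{\omega+1}<2^{\aleph_0}=\aleph_{\omega+2}$. We show that there is no such model, and that the obstruction already appears at $\aleph_2$. Our first contribution is the following theorem of $\ZFC$: for regular $\kappa$ and every $\lambda\geq\kappa^{++}$,
\[
2^\lambda=\min\bigl\{\chi\geq \fd^\lambda_\kappa+2^{<\kappa}\ \big|\ \cf([\chi]^\lambda)=\chi\bigr\}.
\]
Unless there is an inner model with a measurable cardinal, the equation $\cf([\chi]^\lambda)=\chi$ holds for $\chi=\fd^\lambda_\kappa$. Thus, in the absence of large cardinals, $\fd^\lambda_\omega=2^\lambda$ for all $\lambda\geq\aleph_2$, and
\[
\fd_\mu<2^\mu\quad\text{if and only if}\quad \fd_\mu<2^{<\cf(\mu)}
\]
for every singular $\mu$. This explains why Hayashi's consistency result needs uncountable cofinality. Our second contribution is that large cardinals do not help in a long initial range: $\ZFC$ alone proves $\fd_\mu\geq\min\{2^\mu,\aleph_\mu\}$ for singular $\mu$ of countable cofinality.

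We do not remove the covering assumption completely, and Question~\ref{qst:main} describes the case that is left. Our method gives no such equality for $\lambda=\kappa^+$, the case in Jech and Prikry's question.

\subsection{Overview of this paper}
In Section~\ref{sec:loc} we pass from dominating functions to slaloms and reduce the problem to bounding $2^\kappa$. Section~\ref{sec:weight} contains the main new argument, which bounds the size of a space of weight $\nu$ by means of a dominating family on $\nu^{++}$ coordinates. In Section~\ref{sec:dom} we deduce the formula above. In Section~\ref{sec:nocov} we show how far one can get without a covering assumption when $\kappa=\omega$. Section~\ref{sec:cof} applies the results to meagre ideals, including a question of Brendle.

\subsection{Preliminaries}
Throughout, $\kappa$ is an infinite regular cardinal, $\lambda\geq\kappa$ is a cardinal, and $\mu$ is a singular cardinal of cofinality $\kappa$. For functions $f$ and $g$, we write $f\leq g$ if $f(i)\leq g(i)$ for all $i$. The ${<}\kappa$-box topology on ${}^\nu2$ is generated by the sets $\{x\mid s\subseteq x\}$, where $s$ is a partial function of size ${<}\kappa$. We write $\cf([\chi]^\nu)$ for the least size of a $\subseteq$-cofinal subset of $[\chi]^{\leq\nu}$. This number is non-decreasing in $\chi$, and it is at least $\chi$ when $\nu<\chi$.

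\begin{fct}\label{fct:basic}
We have $\fd_\mu=\fd^\mu_\kappa$ and $\lambda<\cf(\fd^\lambda_\kappa)\leq\fd^\lambda_\kappa\leq2^\lambda$.
\end{fct}
For the first statement see \cite[\S\,5]{HV26}. For the second, suppose that we are given $\lambda$ many families in ${}^\lambda\kappa$, each of size ${<}\fd^\lambda_\kappa$. Split $\lambda$ into $\lambda$ pieces of size $\lambda$. On the $j$-th piece, choose a function that no member of the $j$-th family dominates there. This shows that the union of the families is not dominating.

\begin{dfn}
The \emph{covering hypothesis} $\Cov$ states that $\cf([\chi]^\lambda)=\chi$ whenever $\aleph_1\leq\lambda<\cf(\chi)$.
\end{dfn}

\begin{fct}\label{fct:cov}\leavevmode
\begin{enumerate}
\item If $\lambda<\chi<\lambda^{+\omega}$, then $\cf([\chi]^\lambda)=\chi$.
\item If there is no inner model with a measurable cardinal, then $\Cov$ holds.
\end{enumerate}
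\end{fct}
Part (1) is proved by induction on $\chi$. Under the assumption of (2), the core model $K$ satisfies $\mathsf{GCH}$, and each uncountable set of ordinals is contained in a set from $K$ of the same size \cite{DJ82}. Subsets of $\chi$ of size $\lambda$ are bounded, and $K$ contains only $\chi$ bounded subsets of $\chi$.

\section{Localisation}\label{sec:loc}

A \emph{slalom} is a function $S$ whose values are sets of size ${<}\kappa$. It \emph{captures} a function $f$ with the same domain if $f(i)\in S(i)$ for all $i$. Nothing in this section is essentially new. The first lemma is folklore; compare the inequality $\cf([\mu]^\kappa)\leq\fd_\mu$ of \cite{Hay26}.

\begin{lmm}\label{lmm:slalom}
Let $I$ and $Z$ be sets of size at most $\lambda$. One can assign to each $f\colon I\to Z$ some $\hat f\in{}^\lambda\kappa$, and to each $g\in{}^\lambda\kappa$ a slalom $S_g\colon I\to[Z]^{<\kappa}$, such that $\hat f\leq g$ implies that $S_g$ captures $f$.
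\end{lmm}
\begin{proof}
We may assume $I=Z=\lambda$. Let $B=\{\beta\leq\lambda\mid\cf(\beta)=\kappa\}$ and identify ${}^\lambda\kappa$ with ${}^{\lambda\times B}\kappa$. For $\beta\in B$, fix an increasing cofinal sequence $\langle\beta_\xi\mid\xi<\kappa\rangle$ in $\beta$. Let $h_\beta(\alpha)$ be the least $\xi$ with $\alpha<\beta_\xi$ if $\alpha<\beta$, and let it be $0$ otherwise. Define
\[
\hat f(i,\beta)=h_\beta(f(i)),\qquad S_g(i)=\{\alpha<\lambda\mid h_\beta(\alpha)\leq g(i,\beta)\text{ for all }\beta\in B\}.
\]
The required implication is immediate. If $S_g(i)$ had at least $\kappa$ elements, then its first $\kappa$ elements would have a supremum $\beta\in B$. The function $h_\beta$ is unbounded on these elements, contrary to the definition of $S_g(i)$.
\end{proof}

\begin{crl}\label{crl:slalom}
If $|I|,|Z|\leq\lambda$, then there is a family of at most $\fd^\lambda_\kappa$ slaloms $I\to[Z]^{<\kappa}$ such that every $f\colon I\to Z$ is captured by one of them. In particular, $\cf([\lambda]^\kappa)\leq\fd^\lambda_\kappa$.
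\end{crl}
\begin{proof}
Let $g$ range over a dominating family. For the last statement, take $I=\kappa$ and $Z=\lambda$, and consider the sets $\bigcup_{i<\kappa}S_g(i)$.
\end{proof}

The next proposition adapts the way in which Jech and Prikry \cite{JP84} compare $\fd^{\omega_1}_\omega$ with $2^{\aleph_1}$, by counting branches of trees.

\begin{prp}\label{prp:branches}
If $\chi\geq\fd^\lambda_\kappa+2^\kappa$ and $\cf([\chi]^\lambda)=\chi$, then $2^\lambda\leq\chi$.
\end{prp}
\begin{proof}
We prove $2^\sigma\leq\chi$ by induction on the cardinals $\sigma$ with $\kappa\leq\sigma\leq\lambda$. Let $\sigma>\kappa$, let $\tau=\cf(\sigma)$, and let $\langle\sigma_j\mid j<\tau\rangle$ be an increasing cofinal sequence of ordinals in $\sigma$. By the induction hypothesis $|{}^{<\sigma}2|\leq\chi$. So there is a cofinal family of at most $\chi$ subsets of ${}^{<\sigma}2$ of size ${\leq}\lambda$. Apply Corollary~\ref{crl:slalom} to each of its members. We obtain at most $\chi$ slaloms with domain $\tau$ such that, for every $x\in{}^\sigma2$, one of them captures $\langle x\restr\sigma_j\mid j<\tau\rangle$.

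Fix one such slalom. If $\tau\leq\kappa$, it serves at most $\kappa^\kappa\leq\chi$ functions $x$. If $\tau>\kappa$, it serves fewer than $\kappa$ of them, because any $\kappa$ distinct functions have distinct restrictions to some $\sigma_j$. Hence $2^\sigma\leq\chi$.
\end{proof}

\section{Spaces of small weight}\label{sec:weight}

It remains to bound $2^\kappa$. For this section, fix the following objects:
\begin{itemize}
\item a cardinal $\nu\geq\kappa$ and a regular cardinal $\theta>\nu^+$;
\item a nonempty set $X\subseteq{}^\nu2$ that has weight at most $\nu$ in the ${<}\kappa$-box topology;
\item a family $\cD$ of slaloms $\theta\to[\nu]^{<\kappa}$;
\item well-orders of $X$ and of $\cD$, to which ``$\min$'' and ``least'' refer.
\end{itemize}
For $y\in X$ and $u\in[\nu]^{<\kappa}$, let $U(y,u)$ be the open set $\{x\in X\mid x\restr u=y\restr u\}$.

We will search for $\theta$ points $r_i\in X$ simultaneously. At each step we make a guess for every $r_i$. If the guesses are wrong, a single slalom tells us a neighbourhood of each guess that can be discarded. Open sets can be discarded only fewer than $\nu^+$ times, as in the proof of de Groot's inequality $|X|\leq2^{hL(X)}$ (see \cite{Juh80}). On the other hand, if $X$ is large, we can choose the points so that the guesses keep being wrong.

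\subsection{Definition of the runs}

\begin{dfn}
A \emph{target} is a sequence $r=\langle r_i\mid i<\theta\rangle$ in $X$. A \emph{state} is a sequence $C=\langle C_i\mid i<\theta\rangle$ of subsets of $X$. For $S\in\cD$, the state $C*S$ is defined by
\[
(C*S)_i=C_i\setminus U(\min C_i,S(i))
\]
if $C_i\neq\varnothing$, and $(C*S)_i=\varnothing$ otherwise. Given a target $r$, a state $C$ is \emph{correct} if $r_i\in C_i$ for all sufficiently large $i<\theta$. We call $S$ \emph{admissible} for $C$ if $C*S$ is correct.
\end{dfn}

\begin{dfn}
A \emph{menu} is a sequence $Y=\langle Y_\zeta\mid\zeta<\xi\rangle$ of subsets of $\cD$, where $\xi\leq\nu^+$. It is \emph{small} if $|Y_\zeta|<\theta$ for all $\zeta$. Given a target, the \emph{run} on $Y$ is the following sequence of states $\langle C^\zeta\mid\zeta\leq\xi\rangle$.
\begin{enumerate}
\item $C^0_i=X$ for all $i$.
\item If some member of $Y_\zeta$ is admissible for $C^\zeta$, then $C^{\zeta+1}=C^\zeta*S$ for the least such $S$, and step $\zeta$ is called \emph{active}. Otherwise $C^{\zeta+1}=C^\zeta$.
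\item If $\zeta$ is a limit, then $C^\zeta_i=\bigcap_{\eta<\zeta}C^\eta_i$ for all $i$.
\end{enumerate}
We call $C^\xi$ the \emph{final state} of $Y$.
\end{dfn}

All states of a run are correct. At limit steps this holds because $\theta$ is regular and greater than $\nu^+$.

\begin{lmm}\label{lmm:short}
For every target and every menu, at most $\nu$ steps of the run are active.
\end{lmm}
\begin{proof}
The final state is correct, so we may fix $i$ such that $C^\zeta_i\neq\varnothing$ for all $\zeta\leq\xi$. Fix a base for $X$ of size at most $\nu$. Suppose that step $\zeta$ is active and uses $S$. Let $y_\zeta=\min C^\zeta_i$, and choose a member $B_\zeta$ of the base with $y_\zeta\in B_\zeta\subseteq U(y_\zeta,S(i))$. Then $B_\zeta$ is disjoint from $C^{\zeta+1}_i$. So for each later active step $\zeta'$ we have $y_{\zeta'}\in B_{\zeta'}\setminus B_\zeta$. Thus $\zeta\mapsto B_\zeta$ is injective.
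\end{proof}

\subsection{Choosing the target}
A run depends on the whole target. For a small menu, however, an initial segment of the target already determines it. This allows us to diagonalise.

\begin{lmm}\label{lmm:target}
Let $\cF$ be a family of small menus, and suppose that $|X|>|\cF|+\theta$. Then there is a target with the following property. For each $Y\in\cF$ there is $f\colon\theta\to\nu$ such that every $S\in\cD$ that captures $f$ is admissible for the final state of $Y$.
\end{lmm}
\begin{proof}
For $j<k<\theta$, define the \emph{$(j,k)$-run} on a menu in the same way as the run, but with ``$C$ is correct'' replaced by ``$r_i\in C_i$ for all $i\in[j,k)$''. The states of the $(j,k)$-run are sequences of length $\theta$, but they depend on the target only through $r\restr k$.

We choose $r_i$ by recursion on $i<\theta$. Given $r\restr i$, the $(j,k)$-runs on all $Y\in\cF$ are determined for all $j<k\leq i$. There are at most $|\cF|+\theta$ of them. So we can choose $r_i\in X$ that differs from $\min C_i$ whenever $C$ is the final state of one of these runs and $C_i\neq\varnothing$.

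Now let $Y\in\cF$, and let $\langle C^\zeta\mid\zeta\leq\xi\rangle$ be the run on $Y$ for this target. Since $Y$ is small, the set
\[
\mathcal A=\{C^\zeta*S\mid\zeta<\xi,\ S\in Y_\zeta\}
\]
has size ${<}\theta$. Choose $j<\theta$ such that $r_i\in C_i$ for all $i\geq j$ and all correct $C\in\mathcal A$. Each incorrect $C\in\mathcal A$ has $r_i\notin C_i$ for unboundedly many $i$. So we may choose $k\in(j,\theta)$ such that each incorrect $C\in\mathcal A$ has such an $i$ in $[j,k)$. The two notions of correctness now agree on $\mathcal A$. By induction on $\zeta$, the $(j,k)$-run on $Y$ equals the run on $Y$.

The final state $C^\xi$ is correct. By the choice of the $r_i$, for all sufficiently large $i$ we therefore have
\[
r_i\in C^\xi_i\qquad\text{and}\qquad r_i\neq\min C^\xi_i.
\]
For these $i$, let $f(i)<\nu$ be a coordinate at which $r_i$ and $\min C^\xi_i$ differ. For the other $i$, let $f(i)=0$. If $S$ captures $f$, then $r_i\notin U(\min C^\xi_i,S(i))$ for all sufficiently large $i$. Hence $C^\xi*S$ is correct.
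\end{proof}

\begin{thm}\label{thm:weight}
Let $\nu\geq\kappa$, and let $X\subseteq{}^\nu2$ have weight at most $\nu$ in the ${<}\kappa$-box topology. Then
\[
|X|\leq\cf\bigl([\fd^{\nu^{++}}_\kappa]^\nu\bigr).
\]
\end{thm}
\begin{proof}
Let $\theta=\nu^{++}$ and $\chi=\cf([\fd^\theta_\kappa]^\nu)$, so that $\chi>\theta$. Suppose that $|X|>\chi$. By Corollary~\ref{crl:slalom}, we may take $\cD$ of size at most $\fd^\theta_\kappa$ such that every $f\colon\theta\to\nu$ is captured by a member of $\cD$. Let $\cP$ be cofinal in $[\cD]^{\leq\nu}$ with $|\cP|\leq\chi$. Let $\cF$ consist of the constant menus $\langle b\mid\zeta<\xi\rangle$, where $b\in\cP$ and $\xi<\nu^+$. Fix a target for $\cF$ as in Lemma~\ref{lmm:target}.

Consider the run $\langle C^\zeta\mid\zeta\leq\nu^+\rangle$ on the constant menu with value $\cD$. By Lemma~\ref{lmm:short}, it has a first inactive step $\xi<\nu^+$. At most $\nu$ slaloms are used before step $\xi$, so they all belong to some $b\in\cP$. If the least admissible member of $\cD$ belongs to $b$, then it is also the least admissible member of $b$. Hence the run on $\langle b\mid\zeta<\xi\rangle$ is $\langle C^\zeta\mid\zeta\leq\xi\rangle$. This menu belongs to $\cF$, so some member of $\cD$ is admissible for $C^\xi$. Then step $\xi$ is active, a contradiction.
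\end{proof}

For example, taking $\kappa=\nu=\omega$ and $X={}^\omega2$ gives $2^{\aleph_0}\leq\cf([\fd^{\omega_2}_\omega]^{\aleph_0})$.

\section{Dominating numbers}\label{sec:dom}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $\lambda\geq\kappa^{++}$. Then $2^\lambda$ is the least cardinal $\chi\geq\fd^\lambda_\kappa+2^{<\kappa}$ with $\cf([\chi]^\lambda)=\chi$.
\end{thm}
\begin{proof}
The cardinal $2^\lambda$ has both properties, because $(2^\lambda)^\lambda=2^\lambda$. Let $\chi$ be any cardinal that has them. By Corollary~\ref{crl:slalom},
\[
\cf([\chi]^\kappa)\leq\cf([\chi]^\lambda)\cdot\cf([\lambda]^\kappa)\leq\chi.
\]
Since $2^{<\kappa}\leq\chi$, it follows that ${}^\kappa2$ is the union of at most $\chi$ sets of the form
\[
X_T=\{x\in{}^\kappa2\mid x\restr\alpha\in T\text{ for all }\alpha<\kappa\},
\]
where $T\subseteq{}^{<\kappa}2$ and $|T|\leq\kappa$. As $\kappa$ is regular, the sets $\{x\in X_T\mid t\subseteq x\}$ for $t\in T$ form a base for $X_T$. We have $\fd^{\kappa^{++}}_\kappa\leq\fd^\lambda_\kappa\leq\chi$, so Theorem~\ref{thm:weight} with $\nu=\kappa$ gives $|X_T|\leq\cf([\chi]^\kappa)\leq\chi$. Therefore $2^\kappa\leq\chi$, and Proposition~\ref{prp:branches} gives $2^\lambda\leq\chi$.
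\end{proof}

\begin{crl}\label{crl:main}
Let $\lambda\geq\kappa^{++}$ and $2^{<\kappa}\leq\fd^\lambda_\kappa$. Then $\fd^\lambda_\kappa=2^\lambda$ if and only if $\cf([\fd^\lambda_\kappa]^\lambda)=\fd^\lambda_\kappa$. In particular, $\fd^\lambda_\kappa=2^\lambda$ if $\Cov$ holds or if $\fd^\lambda_\kappa<\lambda^{+\omega}$.
\end{crl}
\begin{proof}
Combine Theorem~\ref{thm:main} with Facts~\ref{fct:basic} and~\ref{fct:cov}.
\end{proof}

Thus $\ZFC$ proves that $\fd^{\omega_2}_\omega=\aleph_3$ implies $2^{\aleph_2}=\aleph_3$, and that $\fd_{\aleph_\omega}=\aleph_{\omega+1}$ implies $2^{\aleph_\omega}=\aleph_{\omega+1}$. Since $2^{<\omega}=\aleph_0$ and $\mu>\kappa^{++}$, we also obtain the following.

\begin{crl}\label{crl:singular}
Assume $\Cov$; for instance, assume that there is no inner model with a measurable cardinal.
\begin{enumerate}
\item $\fd^\lambda_\omega=2^\lambda$ for every $\lambda\geq\aleph_2$.
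\item $\fd_\mu<2^\mu$ if and only if $\fd_\mu<2^{<\kappa}$.
\item If $\cf(\mu)=\omega$, then $\fd_\mu=2^\mu$.\qed
\end{enumerate}
\end{crl}

\begin{rmk}
The term $2^{<\kappa}$ cannot be left out of Theorem~\ref{thm:main}. For uncountable $\kappa$, adding $\lambda^{++}$ Cohen reals to a model of $\mathsf{GCH}$ gives $\fd^\lambda_\kappa=\lambda^+<2^\lambda$, because c.c.c.\ forcing adds no function in ${}^\lambda\kappa$ that is undominated by the ground model.
\end{rmk}

\section{Dominating numbers without the covering hypothesis}\label{sec:nocov}

In this section $\kappa=\omega$, so slaloms have finite values. We give two situations in which $\fd^\lambda_\omega=2^\lambda$ holds even if $\Cov$ fails.

\subsection{A substitute for covering}
Covering entered the proof of Theorem~\ref{thm:weight} in order to fit a run into a small menu. We can manage with less, because a single slalom on a larger domain supplies admissible slaloms for many states at once. The next lemma is the combinatorial statement that we need. Its proof uses characteristic functions of elementary submodels in the manner of Shelah's pcf theory \cite{She94,AM10}. It also uses his club guessing theorem (see \cite[\S\,2]{AM10}) in the following form.

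\begin{fct}\label{fct:guess}
Let $\nu$ be infinite and $\tau=\nu^{+3}$. There are increasing cofinal maps $d_\varepsilon\colon\nu^+\to\varepsilon$, for $\varepsilon<\tau$ of cofinality $\nu^+$, such that every club in $\tau$ contains the range of some $d_\varepsilon$.
\end{fct}

\begin{lmm}\label{lmm:guess}
Let $\nu$ be infinite, let $\tau=\nu^{+3}$, and let $\delta$ be a cardinal with $\tau<\delta<\aleph_{\nu^+}$. There is a family $\cF$ of at most $\delta$ sequences, closed under initial segments, with the following properties.
\begin{enumerate}
\item Each member of $\cF$ is a $\subseteq$-non-decreasing sequence, of length at most $\nu^+$, of subsets of $\delta$ of size $\tau$.
\item For every $R\colon[\cF]^{\leq\nu}\to\delta$ there is $Y\in\cF$ of length $\nu^+$ such that, for unboundedly many $\xi<\nu^+$, some $\cE\in[\cF]^{\leq\nu}$ satisfies $Y\restr\xi\in\cE$ and $R(\cE)\in\bigcup_{\zeta<\nu^+}Y_\zeta$.
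\end{enumerate}
\end{lmm}
\begin{proof}
For each $\beta<\delta$, fix a bijection $e_\beta\colon|\beta|\to\beta$. For $Z\subseteq\delta$, let $\cl(Z)$ be the closure of $\tau\cup Z$ under the partial operation $(\beta,\alpha)\mapsto e_\beta(\alpha)$. For each $\gamma<\delta$ of cofinality $\tau$, fix an increasing continuous cofinal map $c_\gamma\colon\tau\to\gamma$. Fix maps $d_\varepsilon$ as in Fact~\ref{fct:guess}. Given a finite set $u$ of such ordinals $\gamma$, and given $\varepsilon$, define
\[
Y^{u,\varepsilon}_\zeta=\cl\bigl(\{c_\gamma(d_\varepsilon(\eta))\mid\gamma\in u,\ \eta\leq\zeta\}\bigr)\qquad(\zeta<\nu^+).
\]
Let $\cF$ consist of the sequences $Y^{u,\varepsilon}$ and their initial segments. Then $|\cF|\leq\delta$ and (1) holds.

For (2), let $R$ be given. Let $\Lambda$ be the set of successor cardinals in $(\tau,\delta]$, so that $|\Lambda|\leq\nu$. Choose an increasing continuous chain $\langle N_\eta\mid\eta\leq\tau\rangle$ of elementary submodels of a large $H(\Omega)$, each of size $\tau$, such that:
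\begin{itemize}
\item $\tau\cup\Lambda\subseteq N_0$, and $N_0$ contains $R$, $\Lambda$ and the sequences fixed above;
\item $\langle N_{\eta'}\mid\eta'\leq\eta\rangle\in N_{\eta+1}$ for all $\eta<\tau$.
\end{itemize}
For $\sigma\in\Lambda$, let $s_\eta(\sigma)=\sup(N_\eta\cap\sigma)<\sigma$. The map $\eta\mapsto s_\eta(\sigma)$ is strictly increasing and continuous, so $\gamma_\sigma=s_\tau(\sigma)$ has cofinality $\tau$. There is a club $E\subseteq\tau$ such that $c_{\gamma_\sigma}(\eta)=s_\eta(\sigma)$ for all $\eta\in E$ and all $\sigma\in\Lambda$. Choose $\varepsilon$ such that the range of $d=d_\varepsilon$ is contained in $E$. Note that $d\in N_0$.

For finite $w\subseteq\Lambda$, let $Y^w$ be $Y^{u,\varepsilon}$ with $u=\{\gamma_\sigma\mid\sigma\in w\}$. Then $Y^w\in\cF$, and
\[
Y^w_\zeta=\cl\bigl(\{s_{d(\eta)}(\sigma)\mid\sigma\in w,\ \eta\leq\zeta\}\bigr).
\]
By this description, for each $\xi<\nu^+$ the set $\cE_\xi=\{Y^w\restr\xi\mid w\in[\Lambda]^{<\omega}\}$ is definable from $\langle N_\eta\mid\eta\leq d(\xi)\rangle$ and parameters in $N_0$. It has size at most $\nu$. Hence $R(\cE_\xi)\in N_\varepsilon\cap\delta$.

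We claim that every $\beta\in N_\varepsilon\cap\delta$ belongs to some $Y^w_\zeta$. The proof is by induction on $\beta$, and the case $\beta<\tau$ is clear. If $\beta\geq\tau$, let $\sigma=|\beta|^+\in\Lambda$, and choose $\eta<\nu^+$ with $\beta\in N_{d(\eta)}$. Then $\beta^*=s_{d(\eta)}(\sigma)$ belongs to $N_\varepsilon$, and $\beta<\beta^*<\sigma$. So $\beta=e_{\beta^*}(\alpha)$ for some $\alpha\in N_\varepsilon$ with $\alpha<|\beta|\leq\beta$. By induction, $\alpha\in Y^w_\zeta$ for some $w$ and $\zeta$. It follows that $\beta\in Y^{w\cup\{\sigma\}}_{\max\{\zeta,\eta\}}$, which proves the claim.

There are at most $\nu$ finite sets $w\subseteq\Lambda$. So one of them satisfies $R(\cE_\xi)\in\bigcup_\zeta Y^w_\zeta$ for unboundedly many $\xi<\nu^+$. Then $Y^w$ is as required.
\end{proof}

\subsection{Small dominating numbers}

\begin{lmm}\label{lmm:first}
Let $\nu$ be infinite and $\lambda\geq\nu^{+4}$. If $\fd^\lambda_\omega<\aleph_{\nu^+}$, then $2^\nu\leq\fd^\lambda_\omega$.
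\end{lmm}
\begin{proof}
Let $\delta=\fd^\lambda_\omega$, and suppose that $2^\nu>\delta$. We apply Section~\ref{sec:weight} with $\theta=\nu^{+4}$ and $X={}^\nu2$, which has weight $\nu$ in the product topology.

By Corollary~\ref{crl:slalom} with $I=\nu\times\theta$, there are slaloms $S_{\beta,k}\colon\theta\to[\nu]^{<\omega}$, for $\beta<\delta$ and $k<\nu$, with the following property. For any functions $f_k\colon\theta\to\nu$, where $k<\nu$, there is a single $\beta$ such that $S_{\beta,k}$ captures $f_k$ for every $k$. Let $\cD$ be the set of these slaloms.

Let $\cF$ be given by Lemma~\ref{lmm:guess}. We regard each $Y\in\cF$ as the small menu whose $\zeta$-th entry is $\{S_{\beta,k}\mid\beta\in Y_\zeta,\ k<\nu\}$. Fix a target for these menus as in Lemma~\ref{lmm:target}. For each $\cE\in[\cF]^{\leq\nu}$ we can then choose $R(\cE)<\delta$ such that, for every $Y\in\cE$, some $S_{R(\cE),k}$ is admissible for the final state of $Y$.

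Let $Y$ be given by Lemma~\ref{lmm:guess}\,(2) for this $R$. By Lemma~\ref{lmm:short}, the run on $Y$ has no active step from some $\xi_0<\nu^+$ onwards. Choose $\xi\geq\xi_0$, $\cE$ and $\zeta$ with $Y\restr\xi\in\cE$ and $R(\cE)\in Y_\zeta$. Since $Y$ is non-decreasing, we may take $\zeta\geq\xi$. The state $C^\zeta$ of the run equals $C^\xi$, which is the final state of $Y\restr\xi$. So step $\zeta$ is active, a contradiction.
\end{proof}

To pass from $2^\nu$ to $2^\lambda$, we use the following theorem of Shelah; see \cite[\S\S\,2 and~5]{BM90}. Recall that $\pcf(\fb)$ is the set of cofinalities of the ultraproducts $\prod\fb/U$.

\begin{fct}\label{fct:pcf}
Let $\nu$ be infinite, let $\rho>2^\nu$ be a limit cardinal, and let $\fb$ be the set of regular cardinals in $(2^\nu,\rho)$. If $|\fb|\leq\nu$, then $\pcf(\fb)$ is an interval of regular cardinals with maximum $|\prod\fb|$. In particular, it contains every regular cardinal in $(2^\nu,\rho^{\cf(\rho)}]$.
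\end{fct}

\begin{thm}\label{thm:small}
Let $\nu$ be infinite and $\lambda\geq\nu^{+4}$. If $\fd^\lambda_\omega<\aleph_{\nu^+}$, then $\fd^\lambda_\omega=2^\lambda$.
\end{thm}
\begin{proof}
Let $\delta=\fd^\lambda_\omega$, and suppose that $\delta<2^\lambda$. Call a regular cardinal $\sigma$ \emph{visible} if there is a sequence $\langle f_\beta\mid\beta<\sigma\rangle$ in ${}^\lambda\omega$ such that $\{\beta\mid f_\beta\leq g\}$ is bounded in $\sigma$ for every $g\in{}^\lambda\omega$. A visible cardinal is at most $\delta$. We make two observations.

\smallskip\noindent
(a) \emph{If $\fb$ is a set of at most $\lambda$ visible cardinals, then each $\sigma\in\pcf(\fb)$ is visible.}

Let $\langle f^\tau_\alpha\mid\alpha<\tau\rangle$ witness that $\tau\in\fb$ is visible. Let $\langle s_\beta\mid\beta<\sigma\rangle$ be increasing and cofinal in some $\prod\fb/U$. Define $f_\beta\colon\fb\times\lambda\to\omega$ by $f_\beta(\tau,i)=f^\tau_{s_\beta(\tau)}(i)$. Given $g$, choose $t\in\prod\fb$ such that $t(\tau)$ is above every $\alpha$ with $f^\tau_\alpha\leq g(\tau,\cdot)$. Then $f_\beta\leq g$ implies $s_\beta\leq t$, and the latter holds for only boundedly many $\beta$.

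\smallskip\noindent
(b) \emph{If $|Z|<\aleph_{\nu^+}$, then there is a family of at most $|Z|$ members of $[Z]^{\leq\lambda}$ such that every member of $[Z]^{\leq\lambda}$ is covered by at most $\nu$ sets from the family.}

This is proved by induction on $|Z|$, the case $|Z|\leq\lambda$ being trivial. If $Z$ is a cardinal above $\lambda$, take the union of the families for the ordinals below $Z$. This works because either $Z$ is a successor cardinal, so that its subsets of size $\lambda$ are bounded, or $\cf(Z)\leq\nu$.

\smallskip
We now prove by induction that every regular $\sigma$ with $2^\nu<\sigma\leq\delta^+$ is visible. By Lemma~\ref{lmm:first}, this includes $\sigma=\delta^+$, which is a contradiction.

If $\sigma\leq\lambda$, apply Lemma~\ref{lmm:slalom} with $Z=\sigma$ to the constant functions. So assume $\sigma>\lambda$, and let $\pi$ be the least cardinal with $2^\pi\geq\sigma$. Then $\nu<\pi\leq\lambda$. Since $\sigma$ is regular, $2^{<\pi}<\sigma$, and therefore $2^{<\pi}\leq\delta<\aleph_{\nu^+}$. There are two cases.

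\emph{Case 1: $\cf(\pi)>\nu$.} Apply (b) to $Z={}^{<\pi}2$. For each $x\in{}^\pi2$, one set in the resulting family contains initial segments of $x$ of cofinally many lengths. The family has size ${<}\sigma$, so a single set works for $\sigma$ distinct functions $x_\beta$, where $\beta<\sigma$. Its downward closure $T$ has size at most $\lambda$ and contains every proper initial segment of every $x_\beta$. Define $p_\beta\colon\pi\to T$ by $p_\beta(j)=x_\beta\restr j$, and let $f_\beta=\hat p_\beta$ as in Lemma~\ref{lmm:slalom}. Any countably many $x_\beta$ have distinct restrictions to some $j<\pi$, while $S_g(j)$ is finite. So each $g$ dominates only finitely many $f_\beta$.

\emph{Case 2: $\cf(\pi)\leq\nu$.} Let $\rho=2^{<\pi}$. Then $\rho^{\cf(\pi)}=2^\pi>\rho$, so the powers $2^{\pi'}$ for $\pi'<\pi$ are not eventually constant. Hence $\rho$ is a limit cardinal above $2^\nu$ of cofinality $\cf(\pi)$. The set $\fb$ of regular cardinals in $(2^\nu,\rho)$ has size at most $\nu$, and its members are visible by the induction hypothesis. Fact~\ref{fct:pcf} gives $\sigma\in\pcf(\fb)$, so $\sigma$ is visible by (a).
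\end{proof}

\begin{crl}\label{crl:small}
If $\cf(\mu)=\omega$, then $\fd_\mu\geq\min\{2^\mu,\aleph_\mu\}$.
\end{crl}
\begin{proof}
If $\fd_\mu=\aleph_\alpha$ with $\alpha<\mu$, apply Theorem~\ref{thm:small} with $\lambda=\mu$ and $\nu=|\alpha|+\aleph_0$.
\end{proof}

\subsection{Large domains}
For completeness, we record that $\Cov$ is also unnecessary from $\beth_\omega$ onwards. This is a short consequence of Shelah's revised $\mathsf{GCH}$. It is close to the result of \cite{She19} and may well be known.

\begin{prp}\label{prp:large}
If $\lambda\geq\beth_\omega$, then $\fd^\lambda_\omega=2^\lambda$.
\end{prp}
\begin{proof}
By \cite{She00}, there are a regular uncountable $\tau<\beth_\omega$ and a family $\cP\subseteq[\lambda]^{\leq\tau}$ of size at most $\lambda$ such that every member of $[\lambda]^\tau$ is covered by fewer than $\tau$ members of $\cP$. We have $2^\tau\leq\lambda$, so Corollary~\ref{crl:slalom} applies to the functions $\langle x\restr u\mid u\in\cP\rangle$ for $x\in{}^\lambda2$. Thus ${}^\lambda2$ is the union of at most $\fd^\lambda_\omega$ sets $K$ such that $\{x\restr u\mid x\in K\}$ is finite for every $u\in\cP$.

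Fix such a $K$, and call $\alpha,\beta<\lambda$ equivalent if $x(\alpha)=x(\beta)$ for all $x\in K$. Each $u\in\cP$ meets only finitely many equivalence classes. By the choice of $\cP$, there are fewer than $\tau$ classes. Hence $|K|\leq2^\tau\leq\lambda$, and the result follows.
\end{proof}

Consequently, if $\cf(\mu)=\omega$ and $\fd_\mu<2^\mu$, then all of the following hold:
\[
\mu<\beth_\omega,\qquad \aleph_\mu\leq\fd_\mu,\qquad \fd_\mu<\cf([\fd_\mu]^\mu).
\]
We do not know whether these conditions are jointly consistent.

\begin{qst}\label{qst:main}
Does $\ZFC$ alone prove $\fd_\mu=2^\mu$ for every singular $\mu$ of countable cofinality? Does it prove $\fd^\lambda_\omega=2^\lambda$ for every $\lambda\geq\aleph_2$?
\end{qst}

\section{Cofinality numbers}\label{sec:cof}

We finish with the higher Baire and Cantor spaces, equipped with the bounded topology. This topology is generated by the sets of all functions that extend a given proper initial segment. For such a space $X$, let $\cM_X$ be the ideal of unions of $\kappa$ nowhere dense sets, and let $\cof(\cM_X)$ be the least size of a cofinal subset of $\cM_X$. If $X$ has weight $w\geq\kappa$, then $\cof(\cM_X)\leq2^w$, since there are at most $2^w$ sequences of closed sets of length $\kappa$. The following lower bounds are known.

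\begin{fct}[{\cite[\S\,6]{HV26}, \cite[Corollary~2]{Bre22}}]\label{fct:cof}
We have $\fd^w_\kappa\leq\cof(\cM_X)$ in each of these cases, where $w$ is the weight of $X$:
\begin{enumerate}
\item $X={}^\kappa\mu$ and $w=\mu^{<\kappa}$;
\item $X={}^\mu\mu$ and $w=\mu^{<\mu}$;
\item $X={}^\kappa2$ and $w=2^{<\kappa}$, for uncountable $\kappa$.
\end{enumerate}
\end{fct}

\begin{thm}\label{thm:cof}\leavevmode
\begin{enumerate}
\item Assume $\Cov$. Then $\cof(\cM_{{}^\kappa\mu})=2^{\mu^{<\kappa}}$ and $\cof(\cM_{{}^\mu\mu})=2^{\mu^{<\mu}}$.
\item Assume $\Cov$. If $2^{<\kappa}\geq\kappa^{++}$, then $\cof(\cM_{{}^\kappa2})=2^{2^{<\kappa}}$.
\item If $\cf(\mu)=\omega$, and either $2^\mu\leq\aleph_\mu$ or $\mu\geq\beth_\omega$, then $\cof(\cM_{{}^\omega\mu})=2^\mu$.
\end{enumerate}
\end{thm}
\begin{proof}
In (1) and (2), the weight $w$ satisfies $w\geq\kappa^{++}$ and $2^{<\kappa}\leq w<\fd^w_\kappa$. So $\fd^w_\kappa=2^w$ by Corollary~\ref{crl:main}. In (3) we have $w=\mu$, and $\fd^w_\omega=2^w$ by Corollary~\ref{crl:small} or Proposition~\ref{prp:large}. In each case, the conclusion follows from Fact~\ref{fct:cof}.
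\end{proof}

Brendle \cite[Question~11]{Bre22} asks whether $\kappa<2^{<\kappa}$ is consistent with $\cof(\cM_{{}^\kappa2})<2^{2^{<\kappa}}$. By Theorem~\ref{thm:cof}\,(2), a model of this must either satisfy $2^{<\kappa}=\kappa^+$ or have an inner model with a measurable cardinal.

\end{document}
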